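\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\rank}{rank}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
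\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\St}{\mathrm{SS}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Eb}{\mathcal{E}^{\mathrm{b}}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\bid}{{\textstyle\bigcap}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Systems of arbitrary rank]{On Euler, Kolyvagin and Stark systems\\ of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burns and Sano constructed `basic' Euler systems, whose rank is the core rank of the representation, and proved that their Kolyvagin derivatives come from Stark systems. They expected the same of all Euler systems. We prove this in every positive rank under standard hypotheses, and show that it can fail for reducible representations. No local hypothesis is needed unless the residual representation is orthogonal. We also determine the module of Kolyvagin systems in every positive rank and, for residually non-orthogonal representations satisfying standard hypotheses, show that every Euler system of positive rank is obtained from a basic one by explicit contractions.
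\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}\label{background}
Fix a number field $K$, an odd prime $p$ and the valuation ring $O$ of a finite extension of $\QQ_p$. Let $\cR$ be a local Gorenstein $O$-order with residue field $k$. Let $T$ be a continuous representation of $G_K$ on a free $\cR$-module of finite rank, unramified outside a finite set $S$ of places containing those above $p$ and $\infty$. Put
\[ \ov T:=T\otimes_\cR k,\qquad r_T:=\rank_\cR\bigoplus_{v\mid\infty}H^0(K_v,T). \]
Write $K(\fq)$ and $K(1)$ for the maximal $p$-extensions of $K$ in the ray class fields modulo $\fq$ and $1$. Throughout, $\cK$ is an abelian pro-$p$ extension of $K$ that contains $K(\fq)$ for every prime $\fq\notin S$, and also a $\ZZ_p$-extension $K_\infty=\bigcup_nK_n$ in which no finite place splits completely.

In \cite[Theorem 1.3]{BS} Burns and Sano construct a cyclic module $\Eb(T,\cK)$ of `basic' Euler systems of rank $r_T$. They prove that these systems are \emph{Stark-derivable}: the Kolyvagin derivative of each is the regulator of a Stark system. The derivative is defined in every positive rank, and they expect all Euler systems to be Stark-derivable \cite[\S4.3.1]{BS}. They also ask how many Euler systems are basic \cite[Remark 1.6]{BS}.

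In rank $r_T$ both problems are now well understood. Burns, Sakamoto and Sano \cite{BSS} proved that derivatives of Euler systems are Kolyvagin systems and that, under standard hypotheses and for $p>3$, the regulator is bijective when the rank is the core rank. This extends work of Mazur and Rubin \cite{MR1,MR2}; for $p=3$ see Sakamoto \cite{Sa}. Following work of Daoud \cite{D} and of Bullach and Burns \cite{BB}, Sakamoto and Kurihara \cite{SK} have shown that, under mild hypotheses, all Euler systems of rank $r_T$ are basic up to Euler factors at places in $S$. For Selmer bounds in this rank without a big image hypothesis see Xu \cite{Xu}.

These results rest on the fact that the relevant modules have rank one. This is no longer so in ranks $s<r_T$, a range which contains the classical Euler systems of any representation with $r_T>1$, such as the Beilinson--Flach elements (cf.\ \cite{LZ}). Here the module of Kolyvagin systems is not finitely generated (for $s=1$ see \cite[\S4.5]{MR1}). Rubin \cite[\S6]{R1} and Perrin-Riou \cite[\S1.2.3]{PR} showed how to lower the rank of a system, and B\"uy\"ukboduk \cite{Bu} studied the resulting Kolyvagin systems. We prove converses to these constructions.

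\subsection{Stark-derivability in every rank}
Fix a non-zero element $M$ of the maximal ideal of $O$, and let $\ov M$ be the least power of $p$ divisible by $M$. Fix a finite extension $E$ of $K(1)$ in $\cK$ that is unramified outside $S$. Let $\cA$ be the $G_K$-module induced from the $G_E$-module $T/MT$. It is free over $R:=(\cR/M)[\Gal(E/K)]$, and $\ov\cA:=\cA\otimes_Rk$ is $\ov T$. Put
\[ E_M:=E(\mu_{\ov M},(\co_K^\times)^{1/\ov M}),\qquad L:=K(\cA)E_M, \]
where $K(\cA)$ is the field cut out by $\cA$. Let $\cP$ be the set of primes $\fq\notin S$ that split completely in $E_M$ and satisfy $\cA/(\Fr_\fq-1)\cA\simeq R$, and $\cN$ the set of their square-free products. Write $S_\fn:=S\cup\{\fq\mid\fn\}$.

\begin{hypothesis}\label{hyp}\
\begin{itemize}
\item[(i)] $\ov\cA$ is an irreducible $k[G_K]$-module.
\item[(ii)] Some $\tau\in G_{E_M}$ satisfies $\cA/(\tau-1)\cA\simeq R$.
\item[(iii)] $H^i(L/K,\ov\cA)=H^i(L/K,\ov\cA^*(1))=0$ for $i=0,1$.
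\end{itemize}
\end{hypothesis}

These are the usual hypotheses of \cite{MR1,BSS}. We call $\ov\cA$ \emph{orthogonal} if it has a non-zero symmetric $G_K$-equivariant bilinear pairing with values in $k(1)$. For example, an absolutely irreducible representation on the $p$-torsion of an elliptic curve is never orthogonal.

\begin{theorem}\label{thm derivable}
Assume Hypothesis \ref{hyp}. If $\ov T$ is orthogonal, assume also that $H^1(\co_{K,S_\fn},\cA^*(1))$ is free over $R$ for all sufficiently divisible $\fn\in\cN$. Then, for every $s\geq1$, every Euler system in $\ES_s(T,\cK)$ is Stark-derivable for $\cA$.
\end{theorem}

The freeness condition is the existence of `core vertices'. It holds if $H^0(K_v,\ov T)=0$ for all finite $v\in S$ (see \cite[\S3.3]{BS}). Without irreducibility the expectation of Burns and Sano is false, even in rank $r_T$.

\begin{theorem}\label{thm counter}
There is an example with $K=E=\QQ$, $\cR=\ZZ_5$, $M=5$ and $r_T=1$ in which Hypothesis \ref{hyp}(ii) and (iii) hold, $H^0(K_v,\ov T)=0$ for all finite $v\in S$, and some Euler system of rank one is not Stark-derivable.
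\end{theorem}

\subsection{The module of Kolyvagin systems}\label{intro koly}
Theorem \ref{thm derivable} comes from a result on Kolyvagin systems alone. For this we allow $R$ to be any finite local self-injective ring killed by $\ov M$, $\cA$ any representation on a free $R$-module of finite rank that is unramified outside $S$, and $\cF$ any Selmer structure on $\cA^*(1)$ with $S(\cF)=S$. Put
\[ H:=\bigcup_{\fn\in\cN}H^1_{\cF^\fn}(K,\cA^*(1)). \]
Each $\fq\in\cP$ gives two functionals $v_\fq$ and $f_\fq$ on $H$, the singular and finite parts of the localization at $\fq$. Let $Z^j$ be the submodule of $\ext^j_RH$ killed by contraction with $v_\fq\wedge f_\fq$ for every $\fq$.

\begin{theorem}\label{thm koly}
Assume Hypothesis \ref{hyp}.
\begin{itemize}
\item[(i)] Suppose that $H$ is free over $R$, and let $r$ be the core rank. For every $s\geq1$ there are isomorphisms
\[ \St_s(\cA)\simeq\Hom_R(\ext^{r-s}_RH,R),\qquad \KS_s(\cA)\simeq\Hom_R(Z^{r-s},R) \]
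under which the regulator $\Reg_s:\St_s(\cA)\to\KS_s(\cA)$ is restriction. It is surjective, and it is bijective if and only if $s\geq r-1$.
\item[(ii)] If $\ov\cA$ is not orthogonal, then $\Reg_s$ is split surjective for every $\cF$ and every $s\geq1$.
\item[(iii)] If $\ov\cA$ is orthogonal of dimension $d\geq2$, then there are $R,\cA,S,\cF$ with this residual representation, satisfying Hypothesis \ref{hyp}, for which $\Reg_{d-1}$ is not surjective.
\end{itemize}
\end{theorem}

\subsection{The module of Euler systems}
Suppose now that $\cK$ is the compositum of the fields $K(\fq)$ with a field $\cK_0\supset K(1)K_\infty$ that is unramified outside $S$. In Definition \ref{def basic} we define a module $\Eb_s(T,\cK)$ of basic Euler systems of rank $s$, by contracting a generator of $\Eb(T,\cK)$ with families of alternating forms of degree $r_T-s$. It equals $\Eb(T,\cK)$ if $s=r_T$ and vanishes if $s>r_T$.

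\begin{theorem}\label{thm euler}
Assume that Hypothesis \ref{hyp} holds for every $M$ and with $E$ replaced by any finite extension of $K(1)$ in $\cK$. Assume also that $\ov T$ is not orthogonal and that $H^0(K_v,\ov T)=0$ for all finite $v\in S$. Then
\[ \ES_s(T,\cK)=\Eb_s(T,\cK)\quad\text{for every }s\geq1. \]
If $s\geq r_T-1$, or if $T$ has rank one, then every Euler system of rank $s$ is a rank reduction, in the sense of Rubin and Perrin-Riou, of a generator of $\Eb(T,\cK)$.
\end{theorem}

\begin{remark}
These hypotheses hold for the Tate module of an elliptic curve over $K$ if $p\geq5$, the Galois image contains ${\rm SL}_2(\ZZ_p)$, and the curve has no $K_v$-point of order $p$ for finite $v\in S$. Indeed ${\rm SL}_2(\ZZ_p)$ is perfect, and so the image of $G_{E_M}$ contains $-1$ and a suitable unipotent element. In this case $r_T=[K:\QQ]$.
\end{remark}

\begin{remark}
By Theorem \ref{thm koly}(iii), the orthogonal case is a true exception for Kolyvagin systems. We do not know whether it is one for Euler systems, nor whether Hypothesis \ref{hyp}(iii) can be removed.
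\end{remark}

\begin{remark}
We do not use the connectedness of the graph of core vertices, on which \cite{MR1,BSS} rely. Instead we regard a Kolyvagin system as a cycle in a linear complex over the affine space of a dual Selmer group, and use the Chebotarev theorem to show that it is supported at the origin. The complex is that of Bernstein, Gelfand and Gelfand \cite{BGG}. Our use of it is modelled on rank varieties over exterior algebras \cite{AAH} and on the local cohomology argument of \cite{EHU}.
\end{remark}

\subsection{Notation}
Unexplained notation is that of \cite{BS} (cited in its arXiv numbering), with $\Sigma=\emptyset$. In particular, $X^*$ is the linear dual of $X$, $\bid^jX:=(\ext^jX^*)^*$ is its exterior bidual, and $\nu(\fn)$ is the number of primes dividing $\fn$. Elements of $\ext X^*$ act on $\ext X$ and $\bid X$ by contraction.

Let $\psi:Y\to Y'$ be a homomorphism to a free module with a fixed finite basis. An element is \emph{killed by $\psi$} if it is killed by contraction with each coordinate of $\psi$. We write $[\psi]$ for the composite of these contractions. For finitely generated $Y$ one has
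\begin{equation}\label{bidual}
\bid^j\ker\psi=\{y\in\bid^jY\mid y\text{ is killed by }\psi\}
\end{equation}
if the ring is self-injective, or if it is a Gorenstein order and $Y$ is free (\cite[\S2.2]{BSS}, \cite[Proposition 2.1]{SK}). For free $Y$ one has $\bid^jY=\ext^jY$. `By compactness' refers to the fact that an inverse limit of non-empty compact Hausdorff spaces is non-empty.

\section{Kolyvagin and Stark systems of arbitrary rank}\label{sec abstract}

In this section we isolate the properties of Selmer groups that we need and prove the algebraic part of Theorem \ref{thm koly}. We fix a finite local self-injective ring $R$, with maximal ideal $\fp$ and residue field $k$, and an isomorphism $R[\fp]\simeq k$. Here $\cP$ is any countably infinite ordered set, whose elements we call primes.

\subsection{The definitions}

\begin{definition}
A \emph{Selmer datum} is an $R$-module $H$ with functionals $v_\fq,f_\fq\in H^*$ for $\fq\in\cP$, such that the modules $H_\fn:=\bigcap_{\fq\nmid\fn}\ker v_\fq$ $(\fn\in\cN)$ are finite and have union $H$.
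\end{definition}

For $s\geq0$ we put, as in \cite[\S3.1]{BS},
\[ \St_s(H):=\varprojlim_\fn\bid^{s+\nu(\fn)}H_\fn. \]
The transition map is $v_{\fm,\fn}=\pm\ext_{\fq\mid\fm/\fn}v_\fq$, with the sign for which $v_{\fm,\fn}\wedge\ext_{\fq\mid\fn}v_\fq=\ext_{\fq\mid\fm}v_\fq$ holds formally. We let $\KS_s(H)$ be the module of families $\kappa_\fn\in\bid^sH_\fn$ with
\[ f_\fq\kappa_\fn=0,\qquad v_\fq\kappa_\fn=f_\fq\kappa_{\fn/\fq}\qquad(\fq\mid\fn), \]
and put $\Reg_s(\epsilon)_\fn:=(-1)^{\nu(\fn)}(\ext_{\fq\mid\fn}f_\fq)(\epsilon_\fn)$. Multiplying the $v_\fq$ and $f_\fq$ by units does not change $\Reg_s$ up to isomorphism.

Write $\omega_\fq$ for the operator $v_\fq\circ f_\fq$, and $Z=\bigoplus_jZ^j\subset\ext H$ for the common kernel of the $\omega_\fq$. Let $V_\fq:=R^2$, with coordinates also denoted by $v_\fq$ and $f_\fq$, and let $\loc_\fm:H\to V_\fm:=\bigoplus_{\fq\mid\fm}V_\fq$ be the obvious map.

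The socle $\ov H:=H[\fp]$ is a Selmer datum over $k$. A \emph{reciprocity law} is a family $(\alpha_\fq,\beta_\fq)_{\fq\in\cP}$ in an algebraic closure $\ov k$, with almost all $\beta_\fq$ zero, such that $\sum_\fq(\alpha_\fq v_\fq+\beta_\fq f_\fq)$ vanishes on $\ov H$.

\begin{hypothesis}\label{hyp datum}\
\begin{itemize}
\item[(i)] For some $\fn_0\in\cN$ the map $(v_\fq)_\fq:H\to\bigoplus_{\fq\nmid\fn_0}R$ is surjective.
\item[(ii)] For every non-zero $a\in\ov H$ and every non-zero reciprocity law, one has $\alpha_\fq f_\fq(a)\neq0$ for infinitely many $\fq$.
\end{itemize}
\end{hypothesis}

By (i), any linear relation between the $f_\fq$ on $\ov H_{\fn_0}$ extends to a reciprocity law. So non-zero laws exist, and by (ii) the $f_\fq$ have no common zero in $H\setminus\{0\}$.

Suppose that $H$ is free. Then $H_\fm$ is free of rank $r+\nu(\fm)$ for $\fn_0\mid\fm$, where the integer $r$ is by definition the core rank. Choose bases $\eta_\fm$ of the top exterior powers of these modules, compatible with the maps $v_{\fm,\fn}$. With $j:=r-s$ we obtain an isomorphism
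\[ (\ext^jH)^*=\varprojlim_\fm\ext^jH_\fm^*\xrightarrow{\sim}\St_s(H),\qquad\Phi\mapsto\Phi\eta:=((-1)^{j\nu(\fm)}\Phi(\eta_\fm))_\fm. \]
For $g\in H^*$ one has $g\,\Reg_s(\Phi\eta)=\pm\Reg_{s-1}((g\wedge\Phi)\eta)$.

\begin{theorem}\label{free}
Assume Hypothesis \ref{hyp datum} and that $H$ is free.
\begin{itemize}
\item[(i)] For $s\geq1$ the map $\Reg_s$ is surjective.
\item[(ii)] For $s\geq0$ one has $\Reg_s(\Phi\eta)=0$ if and only if $\Phi$ vanishes on $Z^{r-s}$.
\end{itemize}
\end{theorem}

Data that are not free require one more notion.

\begin{definition}\label{def triple}
A \emph{triple} for $\fm$ with value $\lambda\in V_\fm$ consists of distinct primes $\fq_1,\fq_2,\fq_3$ not dividing $\fm$ and elements $e_i\in H_{\fm\fq_i}$ with the following properties, where $v_i$ and $f_i$ are suitable unit multiples of $v_{\fq_i}$ and $f_{\fq_i}$:
\begin{itemize}
\item[(i)] $v_i(e_i)=1$ and $\loc_\fm(e_i)=\lambda$ for each $i$;
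\item[(ii)] $f_1,f_2,f_3$ agree on $H_\fm$;
\item[(iii)] $\delta:=f_1(e_3-e_2)+f_2(e_1-e_3)+f_3(e_2-e_1)$ is a unit.
\end{itemize}
\end{definition}

\begin{hypothesis}\label{hyp triple}
For every multiple $\fm$ of $\fn_0$ there are finitely many triples for $\fm$, with pairwise disjoint sets of primes, whose values generate $V_\fm/\loc_\fm(H_\fm)$.
\end{hypothesis}

\begin{theorem}\label{nonfree}
Under Hypotheses \ref{hyp datum} and \ref{hyp triple}, the map $\Reg_s$ has an $R$-linear section for every $s\geq1$.
\end{theorem}

\subsection{The proof of Theorem \ref{free}}

Call $\fm$ \emph{large} if $\fn_0\mid\fm$, $\nu(\fm)>r$ and $\loc_\fm$ is injective on $H_\fm$. Large $\fm$ exist, and their multiples are large. For such $\fm$ we regard $H_\fm$ as a direct summand of $V_\fm$. Its annihilator $B_\fm\subset V_\fm^*$ is free of rank $\nu(\fm)-r$.

\subsubsection{Local Kolyvagin systems}
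Let $\cM_\fm^t$ be the module of families $(\kappa_\fd)_{\fd\mid\fm}$ in $\ext^tV_\fm$ with
\[ v_\fq\kappa_\fd=0,\qquad f_\fq\kappa_{\fd\fq}=0,\qquad v_\fq\kappa_{\fd\fq}=f_\fq\kappa_\fd\qquad(\fq\mid\fm/\fd). \]
Then $\cM_\fm:=\bigoplus_t\cM^t_\fm$ is a module over $\ext V_\fm^*$. Write $\KS_s(\fm)$ for the part of $\cM_\fm^s$ killed by $B_\fm$. By (\ref{bidual}) we have $\KS_s(H)=\varprojlim_\fm\KS_s(\fm)$.

Define $\Theta_\fm:\ext^{t+\nu(\fm)}V_\fm\to\cM_\fm^t$ by taking its $\fd$-component to be contraction with $\ext_{\fq\mid\fm}g_\fq$, where $g_\fq=-f_\fq$ if $\fq\mid\fd$ and $g_\fq=v_\fq$ otherwise. The image of $\Reg_s(\epsilon)$ in $\KS_s(\fm)$ is $\Theta_\fm(\epsilon_\fm)$.

For a single prime, $\cM_\fq^0=R^2$, $\cM_\fq^2=0$, and $\cM^1_\fq$ is free on an element that $f_\fq$ and $v_\fq$ send to $(1,0)$ and $(0,1)$. The map $\Theta_\fq$ is surjective with kernel $\ext^0V_\fq=\omega_\fq\ext V_\fq$. As $\cM_\fq$ is the kernel of a map of free modules with free cokernel, we have $\cM_\fm=\bigotimes_{\fq\mid\fm}\cM_\fq$. Up to signs $\Theta_\fm$ is $\bigotimes\Theta_\fq$, and so the sequence
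\begin{equation}\label{presentation}
\bigoplus_{\fq\mid\fm}\ext V_\fm\xrightarrow{(\omega_\fq)}\ext V_\fm\xrightarrow{\Theta_\fm}\cM_\fm\to0
\end{equation}
is exact.

\subsubsection{Two linear complexes}
Let $A_\fm$ be the symmetric algebra of $B_\fm^*$, $I$ its irrelevant ideal and $U_\fm:=\Spec A_\fm\setminus V(I)$. Let $\alpha_\fq,\beta_\fq\in B_\fm^*$ be the coefficients of $v_\fq$ and $f_\fq$, and put
\[ \partial:=\sum_{\fq\mid\fm}(\alpha_\fq v_\fq+\beta_\fq f_\fq). \]
This is the canonical element of $B_\fm\otimes B_\fm^*$, and $\partial^2=0$. Let $C_\fm$ be the complex with $\cM_\fm^t\otimes A_\fm$ in degree $-t$ and differential $\partial$. Let $\widetilde C_\fm$ be the complex with $\ext^{t+\nu(\fm)}V_\fm\otimes A_\fm$ in degree $-t$ and differential $(-1)^{\nu(\fm)}\partial$. Then $\Theta_\fm$ is a morphism $\widetilde C_\fm\to C_\fm$, and
\begin{equation}\label{tensor}
C_\fm=\bigotimes_{\fq\mid\fm}\Big[A_\fm\xrightarrow{(\beta_\fq,\alpha_\fq)}A_\fm^2\Big],
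\end{equation}
with each factor in degrees $-1$ and $0$.

Let $\fm\mid\fm'$. By Hypothesis \ref{hyp datum}(i), each element of $B_\fm$ becomes an element of $B_{\fm'}$ on adding a unique combination of the $v_\fq$ with $\fq\mid\fm'/\fm$. This gives a surjection $A_{\fm'}\to A_\fm$ that preserves $\alpha_\fq$ and $\beta_\fq$ for $\fq\mid\fm$ and kills $\beta_\fq$ for $\fq\mid\fm'/\fm$. Let $\pi:\ext V_{\fm'}\to\ext V_\fm$ be the projection. The maps $(\kappa_\fd)_{\fd\mid\fm'}\mapsto(\pi\kappa_\fd)_{\fd\mid\fm}$ and $\pi\circ v_{\fm',\fm}$ define transition maps
\[ C_{\fm'}\to C_\fm,\qquad\widetilde C_{\fm'}\to\widetilde C_\fm \]
that commute with $\Theta$. They are morphisms of complexes because, for $\fq\mid\fm'/\fm$, the operator $v_\fq$ kills both the image of $v_{\fm',\fm}$ and each $\kappa_\fd$ with $\fd\mid\fm$.

\begin{lemma}\label{local vanishing}
Every large $\fm$ has a multiple $\fm'$ such that, for all $t\geq1$, the image of $H^{-t}(C_{\fm'})$ in $H^{-t}(C_\fm)$ vanishes on $U_\fm$.
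\end{lemma}

\begin{proof}
As $U_\fm$ is noetherian, it suffices to find $\fm'$ that works near a given closed point $x$. Such a point is represented by a non-zero $b\in B_\fm\otimes_R\ov k$, and $b$ extends to a reciprocity law through the maps $B_\fm\to B_{\fm'}$. By Hypothesis \ref{hyp datum}(ii) we can choose $\fm'$ so that $\alpha_\fq(b)\neq0$ for all $\fq\mid\fm'/\fm$ and the $f_\fq$ with $\fq\mid\fm'/\fm$ have no common zero in $\ov H_\fm\setminus\{0\}$.

These $f_\fq$ generate $H_\fm^*$, and so the projection $B_{\fm'}\to V_\fm^*$ is surjective. Hence the $\alpha_\fq,\beta_\fq$ with $\fq\mid\fm$ are part of a set of polynomial generators of $A_{\fm'}$. Consider (\ref{tensor}) for $\fm'$. The product of the factors with $\fq\mid\fm$ is a flat base change of the tensor product over $R$ of resolutions of the $R$-free ideals $(\alpha_\fq,\beta_\fq)\subset R[\alpha_\fq,\beta_\fq]$. It is therefore exact in negative degrees. Near $x$, every other factor is homotopy equivalent to $A_{\fm'}$ in degree zero, since $\alpha_\fq$ is invertible. Thus $H^{-t}(C_{\fm'})$ itself vanishes near $x$.
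\end{proof}

\begin{lemma}\label{global vanishing}
Every large $\fm$ has a multiple $\fm'$ such that the map on hypercohomology $\HH^{-t}(U_{\fm'},C_{\fm'})\to\HH^{-t}(U_\fm,C_\fm)$ is zero for all $t\geq1$.
\end{lemma}

\begin{proof}
Put $n=\nu(\fm)$, and apply Lemma \ref{local vanishing} repeatedly to obtain $\fm=\fm_0,\fm_1,\dots,\fm_n=\fm'$. Regard all the $C_{\fm_i}$ as complexes of sheaves on $U_{\fm'}$, by means of the closed immersions $U_{\fm_i}\to U_{\fm'}$. For $u\geq1$ the morphism $\tau^{\leq-u}C_{\fm_i}\to\tau^{\leq-u}C_{\fm_{i-1}}$ is zero on cohomology sheaves in degree $-u$. In the derived category it therefore factors through $\tau^{\leq-u-1}C_{\fm_{i-1}}$.

A class in $\HH^{-t}(U_{\fm'},C_{\fm'})$ comes from $\tau^{\leq-t}C_{\fm'}$. Its image thus comes from $\tau^{\leq-t-n}C_\fm$, which is zero because $C_\fm$ lies in degrees $-n,\dots,0$.
\end{proof}

\subsubsection{Completion of the proof}
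Give weight $t+i$ to the part of $C_\fm$ or $\widetilde C_\fm$ of degree $-t$ and polynomial degree $i$. All our maps preserve weights. The weight $s$ part of $H^{-s}(C_\fm)$ is $\KS_s(\fm)$.

Put $m=\rank B_\fm$ and $\nu=\nu(\fm)$. The local cohomology $R\Gamma_I(A_\fm)$ is concentrated in degree $m$. It vanishes in polynomial degrees greater than $-m$, and is free of rank one in polynomial degree $-m$. So the weight $s$ part $D_\fm$ of $H^{-s}(R\Gamma_IC_\fm)$ is $\cM_\fm^{s+m}/B_\fm\cM_\fm^{s+m+1}$. This description is functorial in the $\ext B_\fm$-module, and applies equally to $\widetilde C_\fm$.

Now $\widetilde C_\fm$ is the tensor product of $\ext H_\fm$ with a Koszul complex on a basis of $B_\fm^*$. Hence $R\Gamma_I\widetilde C_\fm=\widetilde C_\fm$ and $H^{-s}(\widetilde C_\fm)=\ext^{s+\nu}H_\fm$. Taking $B_\fm$-coinvariants in (\ref{presentation}) thus gives
\[ D_\fm=\ext^{s+\nu}H_\fm\Big/\sum_{\fq\mid\fm}\omega_\fq\ext^{s+\nu+2}H_\fm, \]
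with transition maps induced by $v_{\fm',\fm}$. The triangle $R\Gamma_IC_\fm\to C_\fm\to R\Gamma(U_\fm,C_\fm)$ gives in weight $s$ an exact sequence, compatible with the transition maps,
\[ \HH^{-s-1}(U_\fm,C_\fm)_s\to D_\fm\xrightarrow{\Theta_\fm}\KS_s(\fm)\to\HH^{-s}(U_\fm,C_\fm)_s. \]

Let $s\geq1$ and $\kappa\in\KS_s(H)$. By Lemma \ref{global vanishing} the image of $\kappa$ in the last group is zero. So for each large $\fm$ the finite set of $\epsilon_\fm\in\ext^{s+\nu}H_\fm$ with $\Theta_\fm(\epsilon_\fm)=(\kappa_\fd)_{\fd\mid\fm}$ is non-empty. Claim (i) follows by compactness.

Let $s\geq0$. In the same way, Lemma \ref{global vanishing} with $t=s+1$ shows that $\Reg_s(\epsilon)=0$ if and only if $\epsilon_\fm$ vanishes in $D_\fm$ for all large $\fm$. For $\epsilon=\Phi\eta$ this says that $\Phi|_{H_\fm}$ lies in $\sum_{\fq\mid\fm}v_\fq\wedge f_\fq\wedge\ext H_\fm^*$. As $R$ is self-injective, this holds if and only if $\Phi$ vanishes on $Z\cap\ext^{r-s}H_\fm$. This proves (ii). \qed

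\subsection{The proof of Theorem \ref{nonfree}}

Choose a cofinal chain $\fm_1\mid\fm_2\mid\cdots$ of multiples of $\fn_0$ and, for each $i$, triples for $\fm_i$ as in Hypothesis \ref{hyp triple} whose primes divide $\fm_{i+1}$. No prime is used twice, so we may rescale and take all the units in Definition \ref{def triple} to be $1$.

Write $H=H_{\fn_0}\oplus H'$ with $H'$ free. Let $J$ be an injective hull of $H_{\fn_0}$ and put $H^+:=J\oplus H'$. Extend the $v_\fq$ with $\fq\nmid\fn_0$ by zero on $J$. Extend the other functionals in any way such that $f_1,f_2,f_3$ agree on $J$ for each chosen triple. Then $H^+$ is a free Selmer datum with socle $\ov H$, and so Theorem \ref{free} applies to it. In this subsection $r$, $\eta$ and $Z$ refer to $H^+$.

Let $\Psi\subset(H^+)^*$ be the annihilator of $H$. By (\ref{bidual}), the Stark and Kolyvagin systems for $H$ are those for $H^+$ that are killed by $\Psi$.

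\begin{lemma}\label{operators}
For $\fm=\fm_i$ and $\lambda\in V_\fm$ there is a linear map $X_\lambda:\ext H^+_\fm\to\ext H^+$ of degree one such that
\[ gX_\lambda+X_\lambda g=g(\lambda),\qquad\psi X_\lambda+X_\lambda\psi=0,\qquad\omega_\fq X_\lambda=0 \]
for all $g\in V_\fm^*$, $\psi\in\Psi$ and $\fq\nmid\fm$.
\end{lemma}

\begin{proof}
The $\lambda$ for which $X_\lambda$ exists form a submodule. It contains $\loc_\fm(e)$ for $e\in H_\fm$, as one sees from $x\mapsto e\wedge x$. So we may suppose that $\lambda$ is the value of a chosen triple. Let $f$ be the common restriction of the $f_i$ to $H_\fm^+$, and $c_1,c_2,c_3$ the three summands of $\delta$. Put
\[ u:=(e_2-e_1)\wedge(e_3-e_1),\qquad X(x):=(c_1e_1+c_2e_2+c_3e_3)\wedge x+u\wedge fx. \]
Since $gu=\psi u=0$, we have $gX+Xg=\delta g(\lambda)$ and $\psi X+X\psi=0$. Next, $v_1X(x)=c_1x+(e_2-e_3)\wedge fx$, and hence
\[ f_1v_1X(x)=(c_1+f_1(e_2-e_3))\,fx=0. \]
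By cyclic symmetry $\omega_{\fq_i}X=0$ for each $i$. For all other $\fq\nmid\fm$ we have $v_\fq X=0$. So we can take $X_\lambda=\delta^{-1}X$.
\end{proof}

\begin{lemma}\label{projection}
For $\fn=\fm_i$ there is a linear map $\Pi:\ext H_\fn^+\to Z$ of degree zero that commutes with $\Psi$ and is the identity on $Z\cap\ext H_\fn^+$.
\end{lemma}

\begin{proof}
Let $\fq\mid\fn$, and let $\lambda,\lambda'$ be the basis of $V_\fq$ dual to $v_\fq,f_\fq$. For $l\geq i$ define
\[ \Pi_\fq:=1-X_{\lambda'}X_\lambda\omega_\fq:\ext H^+_{\fm_l}\to\ext H^+, \]
where $X_\lambda$ is taken at level $\fm_l$, and $X_{\lambda'}$ at a level high enough for the composite to be defined. If $v_\fq y=f_\fq y=0$, then Lemma \ref{operators} gives $\omega_\fq X_{\lambda'}X_\lambda y=y$. Hence $\omega_\fq\Pi_\fq=0$.

By the same lemma $\Pi_\fq$ commutes with $\Psi$ and preserves $\ker\omega_{\fq'}$ for every $\fq'\neq\fq$. It is the identity on $\ker\omega_\fq$. We take $\Pi$ to be the composite of the $\Pi_\fq$ for $\fq\mid\fn$, at successively higher levels.
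\end{proof}

Let $\kappa\in\KS_s(H)$ and $j=r-s$. By Theorem \ref{free} we can write $\kappa=\Reg_s(\Phi\eta)$, and $\Phi|_{Z^j}$ depends linearly on $\kappa$. For $\psi\in\Psi$ we have $\psi\kappa=0$. So Theorem \ref{free}(ii) in rank $s-1$ shows that $\Phi$ vanishes on $\psi Z^{j+1}$.

Let $\fn=\fm_i$ be large, and put $\Phi_\fn:=\Phi\circ\Pi\in(\ext^jH^+_\fn)^*$. Then $\Phi_\fn(\psi x)=\Phi(\psi\Pi x)=0$ for $x\in\ext^{j+1}H^+_\fn$, that is, $\psi\wedge\Phi_\fn=0$. Hence
\[ \sigma_\fn(\kappa):=(-1)^{j\nu(\fn)}\Phi_\fn(\eta_\fn) \]
lies in $\bid^{s+\nu(\fn)}H_\fn$. Since $\Phi_\fn$ and $\Phi$ agree on $Z\cap\ext^jH_\fn^+$, we have $\Theta_\fn\sigma_\fn(\kappa)=(\kappa_\fd)_{\fd\mid\fn}$.

The linear maps $\sigma_\fn:\KS_s(H)\to\bid^{s+\nu(\fn)}H_\fn$ with this last property therefore form a non-empty set, which is compact for pointwise convergence. These sets form an inverse system, and any element of the limit is a section of $\Reg_s$. \qed

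\section{The regulator map for Galois representations}\label{sec galois}

In this section we verify the hypotheses of \S\ref{sec abstract} and prove Theorem \ref{thm koly}. We work in the setting of \S\ref{intro koly}, assume Hypothesis \ref{hyp}, and put $W:=\cA^*(1)$ and $\ov W:=W\otimes_Rk$.

\subsection{The Selmer datum}
For $\fq\in\cP$ the group $H^1(K_\fq,W)$ is the direct sum of its unramified and transverse submodules, and both are free of rank one \cite[\S1.2]{MR1}. Fix a generator $\sigma_\fq$ of $G_\fq:=\Gal(K(\fq)/K(1))$. The maps $v_\fq$ and $f_\fq:=\varphi_\fq^{\rm fs}$ of \cite[\S4.1]{BS} then identify $H^1(K_\fq,W)$ with $V_\fq$. They make $H$ a Selmer datum with $H_\fn=H^1_{\cF^\fn}(K,W)$, and by (\ref{bidual}) the definitions of \S\ref{sec abstract} agree with those of \cite{BS}.

Write $\langle\ ,\ \rangle_\fq$ for the local Tate pairing, and put $H'_\fm:=H^1_{(\cF^*)^\fm}(K,\cA)$. By global duality \cite[Theorem 2.3.4]{MR1}, the localizations of $H_\fm$ and $H'_\fm$ at the primes dividing $\fm$ are exact annihilators of each other.

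Since $\ov W$ has no invariants, $H^1(K,W)[\fp]=H^1(K,W[\fp])$, and $W[\fp]\simeq\ov W$. The same equality holds over $K_\fq$ for $\fq\in\cP$, and it respects unramified classes, because $\Fr_\fq-1$ has free kernel and cokernel. So $\ov H$ is the datum attached to the induced Selmer structure on $\ov W$. The same remarks apply to $\cA$.

Fix isomorphisms $\xi:W/(\tau-1)W\to R$ and $\xi':\cA/(\tau-1)\cA\to R$, and use the same letters for their reductions. The next lemma is a variant of \cite[Proposition 3.6.1]{MR1}.

\begin{lemma}\label{cheb}
Let $a\in H^1(K,\ov W)$ and $b\in H^1(K,\ov\cA)\otimes_k\ov k$ be non-zero. Then $\xi(a(\tau\gamma))\neq0$ and $\xi'(b(\tau\gamma))\neq0$ for some $\gamma\in G_L$. Consequently there are infinitely many $\fq\in\cP$ at which both classes are unramified and non-zero.
\end{lemma}

\begin{proof}
The field ${\rm End}_{k[G_K]}(\ov\cA)$ acts on the line $\ov\cA/(\tau-1)\ov\cA$, so it is $k$. Thus $\ov\cA$ and $\ov W$ are absolutely irreducible. By Hypothesis \ref{hyp}(iii), $a$ and $b$ restrict to non-zero equivariant homomorphisms on $G_L$. Their images therefore span $\ov W$ and $\ov\cA\otimes\ov k$.

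Now $\xi(a(\tau\gamma))=\xi(a(\tau))+\xi(a(\gamma))$ vanishes on at most one coset of a subgroup of index at least $p$ in $G_L$, and likewise for $b$. As $p\geq3$, two such cosets do not cover $G_L$. The last claim follows from the Chebotarev theorem.
\end{proof}

\begin{proposition}\label{prop datum}
$H$ satisfies Hypothesis \ref{hyp datum}.
\end{proposition}

\begin{proof}
By Lemma \ref{cheb}, applied to the socle of $H_1'$, there is an $\fn_0$ such that $H_1'$ injects into $\bigoplus_{\fq\mid\fn_0}H^1(K_\fq,\cA)$. Global duality then gives (i).

Given a non-zero reciprocity law, choose a multiple $\fm$ of $\fn_0$ with $\beta_\fq=0$ for $\fq\nmid\fm$. By global duality for $\ov W$, there is a class $b$ over $\ov k$, in the dual Selmer group relaxed at $\fm$, such that $\langle\,\cdot\,,b\rangle_\fq=\alpha_\fq v_\fq+\beta_\fq f_\fq$ for $\fq\mid\fm$. The functionals $\langle\,\cdot\,,b\rangle_\fq$ for $\fq\in\cP$ also form a reciprocity law, and by (i) it is the given one. So $b\neq0$, and for $\fq\nmid\fm$ we have $\alpha_\fq\neq0$ exactly when $b$ is non-zero at $\fq$. Lemma \ref{cheb} now gives (ii).
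\end{proof}

\subsection{The existence of triples}

\begin{proposition}\label{prop triple}
If $\ov\cA$ is not orthogonal, then $H$ satisfies Hypothesis \ref{hyp triple}.
\end{proposition}

\begin{proof}
Fix a multiple $\fm$ of $\fn_0$. Let $L'\supset L$ be a finite Galois extension of $K$, unramified outside $S_\fm$, through which all cocycles representing elements of $H_\fm$ and $H_\fm'$ factor.

Fix $\gamma\in G_L$. Let $\fq\notin S_\fm$ be a prime, with a choice of place above it, such that $\Fr_\fq=\tau\gamma$ on $L'$. Then $\fq\in\cP$. Rescale $f_\fq$ and $v_\fq$ so that
\[ f_\fq(x)=\xi(x(\Fr_\fq))\ \text{ for unramified }x,\qquad\langle x,y\rangle_\fq=v_\fq(x)\xi'(y(\Fr_\fq))\ \text{ for unramified }y. \]
Then $f_\fq|_{H_\fm}$ depends only on $\gamma$. Take $e\in H_{\fm\fq}$ with $v_\fq(e)=1$. Duality embeds $V_\fm/\loc_\fm(H_\fm)$ in $(H_\fm')^*$, and sends $\loc_\fm(e)$ to $y\mapsto-\xi'(y(\tau\gamma))$. After changing $e$ by an element of $H_\fm$, we may thus assume that $\loc_\fm(e)=\lambda_\gamma$ depends only on $\gamma$. By Lemma \ref{cheb} these functionals have no common zero in $H'_\fm\setminus\{0\}$, and so the $\lambda_\gamma$ generate $V_\fm/\loc_\fm(H_\fm)$.

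It remains to find, for each $\gamma$ and outside any given finite set, three such primes for which $\delta$ is a unit. Choose $\fq_1$ and $\fq_2$ arbitrarily, and put $a:=e_2-e_1$. Since $f_2-f_1$ vanishes on $H_\fm$, it is a combination of $v_1$ and $v_2$ on $H_{\fm\fq_1\fq_2}$. By duality there is a class $a'\in H'_{\fm\fq_1\fq_2}$ that is trivial at the primes dividing $\fm$ and satisfies
\[ \langle\,\cdot\,,a'\rangle_{\fq_1}\in-f_1+Rv_1,\qquad\langle\,\cdot\,,a'\rangle_{\fq_2}\in f_2+Rv_2. \]

For any $h\in G_{L'}$ we can choose $\fq_3$ with $\Fr_{\fq_3}=\tau\gamma h$ on a finite extension of $L'$ through which $a$ and $a'$ factor. The local pairings of $e_3$ with $a'$ sum to zero, so that $(f_1-f_2)(e_3)=\xi'(a'(\tau\gamma h))$. Also $f_3(a)=\xi(a(\tau\gamma h))$. Therefore
\[ \delta=\delta_0+\xi(a(h))+\xi'(a'(h)), \]
with $\delta_0$ independent of $h$.

Suppose that $\delta$ is never a unit, and reduce modulo $\fp$. The pairs $(\ov a(h),\ov a'(h))$ with $h\in G_{L'}$ span a $G_K$-stable subspace of $\ov W\oplus\ov\cA$ on which $\xi+\xi'$ vanishes. Both of its projections are non-zero, because $\ov a$ and $\ov a'$ are ramified at $\fq_2$ and $L'$ is not. It is therefore the graph of an isomorphism $\theta:\ov W\to\ov\cA$ with $\xi'\circ\theta=-\xi$, and $\theta\ov a-\ov a'$ is unramified at $\fq_2$. For the unramified class $x\in H^1(K_{\fq_2},\ov W)$ with $f_2(x)=1$ we obtain
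\[ \langle x,\theta\ov a\rangle_{\fq_2}=\langle x,\ov a'\rangle_{\fq_2}=1,\qquad\langle\ov a,\theta x\rangle_{\fq_2}=\xi'(\theta x(\Fr_{\fq_2}))=-1. \]

By Schur's lemma, the pairing $\ov W\times\ov W\to k(1)$ defined by $\theta$ is symmetric or alternating. If it were alternating, the induced pairing on $H^1(K_{\fq_2},\ov W)$ would be symmetric, and we have just seen that it is not. So $\ov\cA\simeq\ov W$ is orthogonal, a contradiction.
\end{proof}

\subsection{The proof of Theorem \ref{thm koly}}
The isomorphisms in (i) follow from Theorem \ref{free} and Proposition \ref{prop datum}. Clearly $Z^j=\ext^jH$ for $j\leq1$. By Hypothesis \ref{hyp datum}(ii) no non-zero reciprocity law is supported at a single prime. So $\loc_\fq$ is surjective, and $Z^j\neq\ext^jH$ for $j\geq2$. This proves (i). Claim (ii) follows from Theorem \ref{nonfree} and Propositions \ref{prop datum} and \ref{prop triple}.

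For (iii), add to $S$ a new prime $w$ that splits completely in $L$. The symmetric pairing on $\ov W$ induces perfect alternating pairings on the groups $H^1(K_v,\ov W)$. Impose no condition at $w$, and a Lagrangian condition at each other place of $S$. Let $\ov H$ be the resulting datum over $k$.

For large $\fm$, duality shows that $\ov H_\fm$ is a Lagrangian subspace of $H^1(K_w,\ov W)\oplus V_\fm$ that surjects onto the first summand. This summand has dimension $2d$, so the core rank is $d$. Write the pairing at $w$ as $\omega=\sum_{i=1}^dg_i\wedge g_i'$. The pairing at each $\fq\in\cP$ is a multiple of $v_\fq\wedge f_\fq$, and the sum of all the local pairings vanishes. Hence $\omega$ is a non-zero form on $\ov H$ that vanishes on $Z^2$.

Now take $R=k[t_1,\dots,t_d]/(t_1^2,\dots,t_d^2)$, $\cA=\ov\cA\otimes R$ and $H^+=\ov H\otimes R$, and put
\[ \psi:=\sum_it_ig_i,\qquad\Phi:=\sum_i\Big(\prod_{l\neq i}t_l\Big)g_i'. \]
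Then $\psi\wedge\Phi=t_1\cdots t_d\,\omega$. Replacing the condition at $w$ by $\ker\psi$ gives a Selmer structure $\cF$ whose datum is $H=\ker\psi\subset H^+$. The system $\kappa:=\Reg_{d-1}(\Phi\eta)$ for $H^+$ is killed by $\psi$, by Theorem \ref{free}(ii), and so lies in $\KS_{d-1}(H)$. By (i), its only preimage in $\St_{d-1}(H^+)$ is $\Phi\eta$. This does not lie in $\St_{d-1}(H)$, since $\psi\wedge\Phi\neq0$. \qed

\section{Euler systems of arbitrary rank}\label{sec euler}

In this section we prove Theorems \ref{thm derivable}, \ref{thm counter} and \ref{thm euler}. We return to the setting of \S\ref{background}, put $r:=r_T$, and impose no local conditions at $S$. For a finite extension $F$ of $K$ in $\cK$ we write
\[ \cG_F:=\Gal(F/K),\qquad F_\infty:=FK_\infty,\qquad\Lambda_F:=\cR[[\Gal(F_\infty/K)]], \]
and $S(F)$ for the union of $S$ with the primes that ramify in $F$. Recall that an Euler system of rank $s$ is a family $c_F\in\bid^s_{\cR[\cG_F]}H^1(\co_{F,S(F)},T^*(1))$ with
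\[ {\rm Cor}_{F'/F}(c_{F'})=\prod_{\fq\in S(F')\setminus S(F)}P_\fq(\Fr_\fq^{-1})\cdot c_F,\qquad P_\fq(x):=\det(1-\Fr_\fq^{-1}x\mid T). \]

We assume that $\ov T$ and $\ov T^*(1)$ have no $G_K$-invariants. The complex $R\Gamma(\co_{K,S(F)},T^*(1)\otimes\Lambda_F)$ is perfect and commutes with base change \cite[Proposition 1.6.5]{FK}. By our assumption it is represented by a map $\psi:P\to Q$ of free $\Lambda_F$-modules in degrees $1$ and $2$, and $\rank P-\rank Q=r$. Corestriction corresponds to base change. So, by (\ref{bidual}), the values $c_{FK_n}$ define an element $c_{F_\infty}\in\ext^sP$ that is killed by $\psi$.

Fix a generator $b$ of $\Eb(T,\cK)$ that is the image of a basis of the vertical determinantal systems. By its construction in \cite[\S2.6 and \S A.2]{BS},
\begin{equation}\label{basic}
b_{F_\infty}=[\psi](z)\quad\text{for some basis $z$ of }\det P.
\end{equation}

\subsection{The proof of Theorem \ref{thm derivable}}
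We use the following result of \cite[Theorem 1.1 and \S6]{BSS}, whose other hypotheses follow from our assumptions on $\cK$ and $\ov T^*(1)$. If $\Fr_\fq^{p^i}-1$ is injective on $T^*(1)$ for all $\fq\in\cP$ and $i\geq0$, then the derivative $\cD_s(c)$ lies in $\KS_s(\cA)$ for every $s\geq1$ and $c\in\ES_s(T,\cK)$. The injectivity condition is removed by a standard twisting argument (cf.\ \cite[Chapter 6]{R2}, \cite{SK}).

\begin{lemma}\label{derivative}
One has $\cD_s(\ES_s(T,\cK))\subset\KS_s(\cA)$ for every $s\geq1$.
\end{lemma}

\begin{proof}
There are uncountably many characters $\chi:\Gal(K_\infty/K)\to1+\ov M\ZZ_p$, and $\chi\mapsto\chi(\Fr_\fq)$ is injective for each $\fq$. So we can choose $\chi$ such that no $\Fr_\fq$ has a root of unity as an eigenvalue on $(T\otimes\chi)^*(1)$.

Base change along the automorphisms $g\mapsto\chi(g)g$ of the rings $\Lambda_F$ carries the complexes and Euler factors of $T$ to those of $T\otimes\chi$. It therefore carries $c$ to an Euler system for $T\otimes\chi$. These automorphisms are the identity modulo $M$, and so the two systems have the same derivative.
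\end{proof}

Theorem \ref{thm derivable} follows from Lemma \ref{derivative} and Theorem \ref{thm koly}(i) and (ii). \qed

\subsection{The proof of Theorem \ref{thm counter}}
Let $S=\{\infty,2,5\}$, and let $\cK$ be the maximal abelian pro-$5$ extension of $\QQ$. Let $\chi_1$ and $\chi_2$ be the characters of $\QQ(\sqrt2)$ and $\QQ(\sqrt{-2})$. Put $T_i=\ZZ_5(\chi_i)$ and $T=T_1\oplus T_2$, so that $r_T=1$. Neither $2$ nor $5$ splits in either field, and $[L:\QQ]$ is prime to $5$. As $\chi_1(11)=-1$ and $\chi_2(11)=1$, we have $11\in\cP$. Thus the stated hypotheses hold.

Both fields have class number one. By Kummer theory, $H_1=H^1(\ZZ[1/10],\cA^*(1))$ is a line, spanned by $1+\sqrt2$, and $H^2(\ZZ[1/10],T_1^*(1))=0$. By (\ref{basic}), the basic Euler system $b$ for $T_1$ therefore satisfies $b_\QQ\not\equiv0\pmod5$.

Regard $\sigma:=\sigma_{11}$ as a generator of the inertia group at $11$ in $\Gal(\cK/\QQ)$. Fix Frobenius lifts $\Fr_\ell\in\Gal(\cK/\QQ)$, and put
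\[ c_F:=(\sigma-1)\prod_{\ell\in S(F)\setminus S_{11}}(1-\chi_2(\ell)\Fr_\ell^{-1})\cdot b_F. \]
The product supplies the Euler factors of $T_2$ away from $11$, and $\sigma-1$ vanishes in $\ZZ_5[\cG_F]$ if $11$ is unramified in $F$. So $c$ is an Euler system of rank one for $T$.

Put $\kappa=\cD_1(c)$. Then $\kappa_1=0$. The derivative operator $D_{11}$ satisfies $(\sigma-1)D_{11}=5-\sum_{i=0}^4\sigma^i$, and hence
\[ \kappa_{11}=-(1-\chi_1(11))\,b_\QQ=-2b_\QQ\neq0. \]
On the other hand $H_1$ is the kernel of $v_{11}$ on $H_{11}$ and is a line, so $v_{11}:\ext^2H_{11}\to H_1$ is injective. A Stark system with $\epsilon_1=0$ thus has $\epsilon_{11}=0$, and its regulator cannot be $\kappa$. \qed

\subsection{Basic Euler systems of rank $s$}
From now on $\cK$ is as in Theorem \ref{thm euler}, so that $\Gal(\cK/\cK_0)=\prod_{\fq\notin S}G_\fq$. The letters $\fd$ and $\fn$ denote square-free products of primes $\fq\notin S$ with $G_\fq\neq1$, not necessarily in $\cP$. An Euler system is the same as a family satisfying the norm relations on the fields $E(\fn):=E\prod_{\fq\mid\fn}K(\fq)$, where $E$ runs over the finite extensions of $K(1)$ in $\cK_0$.

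Fix generators $\sigma_\fq$ of the groups $G_\fq$, and put
\[ x_\fq:=\sigma_\fq-1,\qquad x_\fd:=\prod_{\fq\mid\fd}x_\fq,\qquad e_\fd:=\prod_{\fq\mid\fd}\Big(1-\frac1{\#G_\fq}\sum_{\sigma\in G_\fq}\sigma\Big). \]
Let $F=E(\fn)$ with $\fd\mid\fn$. The order $e_\fd\cR[\cG_F]$ is Gorenstein, being flat with Gorenstein fibres over the complete intersection $e_\fd\ZZ_p[\prod_{\fq\mid\fd}G_\fq]$. Let $H_F^\fd$ be the submodule of $H^1(\co_{K,S_\fn},T^*(1)\otimes e_\fd\cR[\cG_F])$ of classes that are locally trivial at all $\fq\mid\fd$, and let $X_F^\fd$ be its dual over $e_\fd\cR[\cG_F]$.

The local groups in question are finite, and so $H_F^\fd$ is a lattice in $e_\fd H^1(\co_{F,S_\fn},T^*(1))[1/p]$. If $F'\supset F$ is another such field and $\phi\in X^\fd_{F'}$, we define a functional $\phi_F$ on this rational space by requiring $\phi_F({\rm Cor}_{F'/F}\,a)$ to be the image of $\phi(a)$.

\begin{proposition}\label{prop basic}
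The assignment $\phi\mapsto\phi_F$ is a surjection $X_{F'}^\fd\to X_F^\fd$. For each $\Phi\in\varprojlim_F\ext^{r-s}X_F^\fd$ there is an Euler system $x_\fd\Phi(b)$ of rank $s$ whose value at $F=E(\fn)$ is $x_\fd\Phi_F(e_\fd b_F)$ if $\fd\mid\fn$, and zero otherwise.
\end{proposition}

\begin{definition}\label{def basic}
The module $\Eb_s(T,\cK)$ of \emph{basic Euler systems of rank $s$} consists of the sums
\[ \sum_\fd x_\fd\Phi_\fd(b),\qquad\Phi_\fd\in\varprojlim_F\ext^{r-s}X_F^\fd. \]
\end{definition}

At each field these sums are finite. The term with $\fd=1$ is the rank reduction of Rubin and Perrin-Riou. As the image of a compact module, $\Eb_s(T,\cK)$ is closed in $\ES_s(T,\cK)$.

\subsubsection{An explicit representative}\label{model}
Fix $F=E(\fn)$, and put $\Lambda:=\Lambda_F$ and $Y:=T^*\otimes_\cR\Lambda$. For $\fq\mid\fn$ fix a Frobenius lift $\Fr_\fq$. Let $\varphi_\fq$ be the endomorphism $1-\Fr_\fq$ of $Y$, and put $y_\fq:=\det\varphi_\fq=P_\fq(\Fr_\fq^{-1})$.

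Write $\Lambda=\cR[\Delta][[t]]$ with $\Delta=\Gal(F_\infty/K_\infty)$. As $\fq$ does not split completely in $K_\infty$, the image of $y_\fq$ in $k[[t]]$ is non-zero. By Weierstrass preparation,
\begin{equation}\label{nzd}
y_\fq\text{ is injective on }D[[t]]\text{ for every finitely generated $\cR[\Delta]$-module }D.
\end{equation}
Define
\[ \psi_\fq:Y_\fq:=Y\oplus Y\to Y,\qquad(u,u')\mapsto x_\fq u+\varphi_\fq u', \]
and let $Y_\fq^\circ\simeq Y$ be the submodule of $Y_\fq$ of pairs $(\varphi_\fq u,-x_\fq u)$. Local duality identifies $\coker\psi_\fq$ with $H^2(K_\fq,T^*(1)\otimes\Lambda)$.

\begin{lemma}\label{lemma model}
The representative $\psi:P\to Q$ can be chosen of the form
\[ P=P'\oplus\bigoplus_{\fq\mid\fn}Y_\fq\xrightarrow{(\psi',(\psi_\fq)_\fq)}Q'\oplus\bigoplus_{\fq\mid\fn}Y=Q, \]
for some $\psi':P\to Q'$, in such a way that the projection $Q\to\bigoplus Y$ induces the localization map on $H^2$.
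\end{lemma}

\begin{proof}
The map $H^2\to\bigoplus_{\fq\mid\fn}\coker\psi_\fq$ is surjective, since $H^0(K,\ov T)=0$. Choose a free module $Q'$ surjecting onto its kernel, and lift the map from $\bigoplus Y$ to $H^2$. The resulting surjection $Q\to H^2$ extends to a representative $P\to Q$.

The image of $P$ in $\bigoplus Y$ is that of $(\psi_\fq)_\fq$. So the differential is $(\psi',(\psi_\fq)_\fq\circ\lambda)$ for some $\lambda:P\to\bigoplus Y_\fq$. Add $\bigoplus Y_\fq$ to both $P$ and $Q'$, and extend $\psi'$ and $\lambda$ by the identity on it. This gives another representative, in which $\lambda$ is surjective and hence split.
\end{proof}

For $\fd\mid\fn$ let $P^\fd\to Q^\fd$ be the subcomplex obtained by replacing $Y_\fq\to Y$ with $Y_\fq^\circ\to0$ for each $\fq\mid\fd$. Put $\psi_{\fn/\fd}:=(\psi_\fq)_{\fq\mid\fn/\fd}$.

The operator $[\psi_\fq]$ takes a basis of $\det Y_\fq$ to a basis of $\det Y_\fq^\circ$. Indeed, both elements span $\det\ker\psi_\fq$ after inverting $y_\fq$, and their components in $\det(Y\oplus0)$ are both unit multiples of $y_\fq$. So (\ref{basic}) gives
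\begin{equation}\label{basic d}
b_{F_\infty}=[\psi'][\psi_{\fn/\fd}](z^\fd)\quad\text{for some basis $z^\fd$ of }\det P^\fd.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop basic}]
Let $\fq\mid\fd$. Then $x_\fq$ is injective on $e_\fd\Lambda$, and $y_\fq$ is injective on $e_\fd\Lambda/x_\fq$ by (\ref{nzd}). This has two consequences over $e_\fd\Lambda$. First, $0\to Y_\fq^\circ\to Y_\fq\to Y$ is exact. Second, the local Galois cohomology at $\fq$ is concentrated in degree two, since the cohomology of inertia is $Y/x_\fq Y$ in degree one and $\varphi_\fq$ is injective on it. Hence, over $e_\fd\Lambda$, the complex $P^\fd\to Q^\fd$ represents the mapping fibre of localization at the primes dividing $\fd$.

This remains true after base change to $e_\fd\cR[\cG_F]$. The local groups $H^0$ vanish there, and so the kernel of the differential is $H_F^\fd$. By (\ref{basic d}) and (\ref{bidual}), $e_\fd b_F$ lies in $\bid^rH_F^\fd$. Thus $\Phi_F(e_\fd b_F)$ lies in $\ext^sP\otimes e_\fd\cR[\cG_F]$ and is killed by $\psi$. As $x_\fd e_\fd=x_\fd$, its product with $x_\fd$ lies in $\bid^sH^1(\co_{F,S_\fn},T^*(1))$.

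Now take the module $P^\fd$ attached to $F'$. Both $H^\fd_{F'}$ and $H_F^\fd$ embed with torsion-free cokernel in the corresponding base changes of $P^\fd$. (For $F$ one uses that the singular quotients at primes in $S(F')\setminus S(F)$ are torsion-free.) Since the orders are Gorenstein, $X_{F'}^\fd$ and $X_F^\fd$ are compatibly quotients of $(P^\fd)^*$. This proves the first claim.

The norm relations follow from those of $b$, from the definition of $\phi_F$, and from the vanishing of $x_\fd$ in $\cR[\cG_{E(\fn)}]$ when $\fd\nmid\fn$.
\end{proof}

\subsection{The proof of Theorem \ref{thm euler}}
Let $c\in\ES_s(T,\cK)$. We keep the notation of \S\ref{model} and put $\fa:=\prod_{\fq\mid\fn}(x_\fq,y_\fq)\subset\Lambda$.

\begin{proposition}\label{division}
There is an element $w\in\fa\cdot\ext P$, killed by $\psi_\fq$ for all $\fq\mid\fn$, such that $c_{F_\infty}=[\psi'](w)$.
\end{proposition}

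\begin{proof}
By compactness it suffices to prove this after base change to $R:=(\cR/p^n)[\cG_{FK_n}]$ for each $n\geq1$. We keep the same letters for the base changes.

We replace $S$, $E$ and $M$ by $S_\fn$, $FK_n$ and $p^n$. Multiplying by the missing Euler factors makes $c$ an Euler system relative to $S_\fn$, and does not change it at fields containing $F$. Let $\kappa$ be its derivative. This is a Kolyvagin system by Lemma \ref{derivative}.

We claim that ${\rm Ann}_R(\fa)$ kills $\kappa$. Each $\kappa_\fm$ is an $R$-linear combination of the derived classes $\kappa'_{\fm'}$ of \cite[\S4.3.1]{BS}, so it suffices to treat these. For $\fm\in\cN$, represent the cohomology complex of $FK_n(\fm)$ modulo $p^n$ by $\widetilde P\to\widetilde Q$. For $\fd\mid\fn$ the element $D_\fm c_{EK_n(\fd\fm)}$ is invariant under $\prod_{\fq\mid\fm}G_\fq$ modulo $p^n$, by \cite[Lemma 4.4.2]{R2}. It is therefore the norm of a unique element
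\[ \kappa'_{\fm,\fd}\in\ext^s\widetilde P\otimes R/(x_\fq:\fq\mid\fn/\fd), \]
and $\kappa'_\fm=\kappa'_{\fm,\fn}$. By the norm relations, $\kappa'_{\fm,\fd\fq}$ maps to $y_\fq\kappa'_{\fm,\fd}$. Lemma \ref{families}(ii) shows that the coordinates of $\kappa_\fm'$ lie in $\fa$, which proves the claim.

By Theorem \ref{thm koly}(ii), $\kappa$ is thus the regulator of a Stark system $\epsilon$ that is killed by ${\rm Ann}_R(\fa)$. In particular $\epsilon_1$ is the image of $c_{F_\infty}$.

Put $W=\cA^*(1)$ and, for $\fm\in\cN$, consider the exact triangle
\[ R\Gamma(\co_{K,S_\fn},W)\to R\Gamma(\co_{K,S_{\fn\fm}},W)\to\bigoplus_{\fq\mid\fm}R\Gamma_{/f}(K_\fq,W). \]
The cohomology of the last term begins in degree one, with $R^{\nu(\fm)}$. By Lemma \ref{cheb} and global duality, we can choose $\fm$ so that the boundary map $R^{\nu(\fm)}\to H^2(\co_{K,S_\fn},W)$ has as its image the group of everywhere locally trivial classes. Since $H^2(K_v,W)=0$ for $v\in S$, this group is the image of $Q'$. Lift the boundary map to $\theta:R^{\nu(\fm)}\to Q'$, and put
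\[ \psi'':=\psi'+\theta:P\oplus R^{\nu(\fm)}\to Q'. \]
The triangle identifies $H_\fm$ with the common kernel of $\psi''$ and the $\psi_\fq$ $(\fq\mid\fn)$. Up to sign, the $v_\fq$ with $\fq\mid\fm$ are the coordinates on $R^{\nu(\fm)}$. By (\ref{bidual}), $\epsilon_\fm$ is an element of $\ext(P\oplus R^{\nu(\fm)})$ that is killed by $\psi''$ and the $\psi_\fq$. Its coordinates are killed by ${\rm Ann}_R(\fa)$, and so lie in $\fa$.

As $Q'$ and $\theta(R^{\nu(\fm)})$ have the same image in $H^2$, the map $\psi''$ is surjective on the common kernel of the $\psi_\fq$. Choose $u_1,\dots,u_a$ in this kernel lifting the basis of $Q'$. Then
\[ \epsilon_\fm=\pm[\psi''](u_1\wedge\dots\wedge u_a\wedge\epsilon_\fm). \]
The element $w:=v_{\fm,1}(u_1\wedge\dots\wedge u_a\wedge\epsilon_\fm)$ lies in $\fa\cdot\ext P$ and is killed by each $\psi_\fq$. Finally $[\psi'](w)=\pm v_{\fm,1}(\epsilon_\fm)=\pm\epsilon_1$, as required.
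\end{proof}

By Proposition \ref{local} we can write $w=\sum_{\fd\mid\fn}x_\fd[\psi_{\fn/\fd}](w^\fd)$ with $w^\fd\in\ext P^\fd$, and we may take $w^\fd$ to have degree $s+\rank Q^\fd$. Then $w^\fd$ is the contraction of $z^\fd$ with an element of $\ext^{r-s}(P^\fd)^*$. By (\ref{basic d}) we obtain
\begin{equation}\label{final}
c_{F_\infty}=\sum_{\fd\mid\fn}x_\fd\Phi_\fd(b_{F_\infty}),\qquad\Phi_\fd\in\ext^{r-s}(P^\fd)^*.
\end{equation}

Each $\Phi_\fd$ gives compatible elements of $\ext^{r-s}X^\fd_{FK_n}$. These extend to an element of the full inverse limit, by Proposition \ref{prop basic} and compactness. So some $c'\in\Eb_s(T,\cK)$ satisfies $c'_{F_\infty}=c_{F_\infty}$. The norm relations and (\ref{nzd}) then show that $c'$ and $c$ agree at every subfield of $F$. Hence $\Eb_s(T,\cK)$ is dense in $\ES_s(T,\cK)$. It is also closed, and so the two modules are equal.

For the last assertion let $\fq\mid\fd$. The restriction map $(P^{\fd/\fq})^*\to(P^\fd)^*$ has cokernel $Y^*/(x_\fq,\varphi_\fq^*)Y^*$. This is killed by $x_\fq$, and it is cyclic if $T$ has rank one. In that case, or if $r-s\leq1$, the element $x_\fq$ therefore kills the cokernel on $(r-s)$-th exterior powers. The $\fd$-term of (\ref{final}) can then be absorbed into the $\fd/\fq$-term. Repeating this leaves only $\fd=1$, and the same density argument applies. \qed

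\appendix
\section{Norm relations and exterior powers}

We keep the notation of \S\ref{model}. For $\fd\mid\fn$ put $\Lambda_\fd:=\Lambda/(x_\fq:\fq\mid\fn/\fd)$ and $y_\fd:=\prod_{\fq\mid\fd}y_\fq$. Call a family $(a_\fd)_{\fd\mid\fn}$ with $a_\fd\in\Lambda_\fd$ \emph{compatible} if $a_{\fd\fq}$ maps to $y_\fq a_\fd$ whenever $\fd\fq\mid\fn$. Fix a total order on the divisors of $\fn$ that refines divisibility.

\begin{lemma}\label{families}
Let $(a_\fd)$ be a compatible family.
\begin{itemize}
\item[(i)] If $a_\fe=0$ for all proper divisors $\fe$ of $\fd$, then $a_\fd\in x_\fd\Lambda_\fd$.
\item[(ii)] One has $a_\fn\in\fa$.
\end{itemize}
The same holds with $\Lambda$ replaced by $(\cR/p^n)[\cG_{FK_n}]$.
\end{lemma}

\begin{proof}
The ring $\Lambda_\fd$ is free over a group ring of $\prod_{\fq\mid\fd}G_\fq$. Hence $\bigcap_{\fq\mid\fd}x_\fq\Lambda_\fd=x_\fd\Lambda_\fd$, which gives (i).

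For (ii), let $\fd$ be the first divisor with $a_\fd\neq0$, and write $a_\fd=x_\fd a$ with $a\in\Lambda$. The family equal to $x_\fd y_{\fe/\fd}a$ at multiples $\fe$ of $\fd$, and to zero elsewhere, is compatible, and its $\fn$-component lies in $\fa$. Subtract it and repeat.
\end{proof}

\begin{proposition}\label{local}
The elements of $\fa\cdot\ext P$ that are killed by every $\psi_\fq$ with $\fq\mid\fn$ form the module $\sum_{\fd\mid\fn}x_\fd[\psi_{\fn/\fd}](\ext P^\fd)$.
\end{proposition}

\begin{proof}
The maximal minors of $\psi_\fq$ lie in $(x_\fq,y_\fq)$, and $\psi_\fq$ vanishes on $Y_\fq^\circ$. So all elements of the sum have the stated properties.

Conversely, let $w$ have these properties. By (\ref{nzd}), its image over $\Lambda_\fd$ is $y_{\fn/\fd}w_\fd$ for a unique $w_\fd\in\Lambda_\fd\otimes\ext P$. The family $(w_\fd)$ is compatible, and each member is killed by every $\psi_\fq$. Let $\fd$ be the first divisor with $w_\fd\neq0$. By Lemma \ref{families}(i) we have $w_\fd\in D\otimes\ext P$, where $D:=x_\fd\Lambda_\fd$.

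Let $\fq\mid\fd$. Then $x_\fq$ is injective on $D$ and, by (\ref{nzd}), $y_\fq$ is injective on $D$ and on $D/x_\fq D$. Hence $D=D[1/x_\fq]\cap D[1/y_\fq]$. After inverting either element, $\psi_\fq$ is split surjective with kernel $Y_\fq^\circ$. It follows that the part of $D\otimes\ext Y_\fq$ killed by $\psi_\fq$ is $D\otimes\ext Y_\fq^\circ$.

Let $\fq\mid\fn/\fd$. Over $\Lambda_\fd$ we have $\psi_\fq(u,u')=\varphi_\fq u'$, and $\det\varphi_\fq$ is not a zero divisor. So $w_\fd$ is killed by the second projection $Y_\fq\to Y$.

Therefore $w_\fd$ is the image of $x_\fd w'$ for some
\[ w'\in\ext\Big(P'\oplus\bigoplus_{\fq\mid\fd}Y_\fq^\circ\oplus\bigoplus_{\fq\mid\fn/\fd}(Y\oplus0)\Big). \]
Let $w''\in\ext P^\fd$ be the product of $w'$ with bases of the modules $\det(0\oplus Y)$ for $\fq\mid\fn/\fd$. The family attached to $x_\fd[\psi_{\fn/\fd}](w'')$ has $\fd$-component $\pm w_\fd$, and it vanishes at divisors that are not multiples of $\fd$. Subtract this element from $w$, with the appropriate sign, and repeat. After finitely many steps we reach $w=w_\fn=0$.
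\end{proof}

\end{document}
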